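\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nothing}[theorem]{}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\br}{\mathrm{br}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Brou\'e invariant via source idempotents\footnote{{\bf MR Subject
Classification:} 20C15, 20C20. {\bf Keywords:} Brou\'e invariant;
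$p$-permutation equivalence; source idempotent; Brauer construction.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
A $p$-permutation equivalence between two blocks multiplies the codegrees of
irreducible characters by $p$-adic units with a common residue class, its
Brou\'e invariant. Boltje expressed this class through the sign of the
equivalence and one local invariant of each block. We give a short proof of
his formula in full generality. It consists in multiplying the equivalence by
a source idempotent and computing the rank of the result in two ways. Extended
tensor products, Green correspondents, inertial quotients and local Morita
equivalences play no part in it.
\end{abstract}


\section{Introduction}\label{sec intro}

The following notation is in force until the end of the paper. Let $G$ and $H$
be finite groups and let $\calO$ be a complete discrete valuation ring, with
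fraction field $\KK$ of characteristic $0$ and residue field $F$ of
characteristic $p>0$. We require a root of unity of order $\exp(G\times H)$ to
lie in $\calO$. A bar indicates reduction modulo $J(\calO)$; on
$\ZZ_{(p)}=\QQ\cap\calO$ this is the usual map onto $\FF_p$. Modules are
finitely generated, $\rk$ stands for the $\calO$-rank and $-^\circ$ for the
$\calO$-dual. An $(\calO G,\calO H)$-bimodule is also an
$\calO[G\times H]$-module, by $(g,h)m=gmh^{-1}$. Let $B=\calO Gb$ and
$C=\calO Hc$ be block algebras.

\smallskip
A perfect isometry $I$ between $B$ and $C$, in the sense of \cite{Broue1990},
matches $\Irr(\KK Hc)$ bijectively with $\Irr(\KK Gb)$ up to signs. According
to \cite[Lemme~1.6]{Broue1990}, the numbers
\begin{equation}\label{eqn q}
   q_\psi:=\frac{|G|/I(\psi)(1)}{|H|/\psi(1)}\,,\qquad \psi\in\Irr(\KK Hc)\,,
\end{equation}
lie in $\ZZ_{(p)}^\times$ and all have the same image in $\FF_p^\times$.
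Following \cite{Boltje}, this image is called the {\em Brou\'e invariant}
of $I$.

\smallskip
A subgroup of $G\times H$ is {\em twisted diagonal} if it is the graph
$\Delta(P,\phi,Q)=\{(\phi(y),y)\mid y\in Q\}$ of an isomorphism $\phi$ from
$Q\le H$ to $P\le G$. We abbreviate $\Delta(P,\mathrm{id},P)$ to $\Delta(P)$.
The isomorphism classes of indecomposable $p$-permutation $(B,C)$-bimodules
with twisted diagonal vertices form the standard basis of a free abelian group
$T^\Delta(B,C)$. An element $\gamma$ of this group is a {\em $p$-permutation
equivalence} if $\gamma\cdot_H\gamma^\circ=[B]$, the product being induced by
$\otimes_{\calO H}$. Tensoring with $\gamma$ is then a perfect isometry, see
\cite[Proposition~9.9 and Theorem~12.3]{BP}, and we write $\beta(\gamma)$ for
its Brou\'e invariant. The {\em sign} $\varepsilon(\gamma)\in\{\pm1\}$ is
defined by the expansion
\begin{equation}\label{eqn sign}
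   \gamma=\varepsilon(\gamma)\cdot[M]+\sum_{k=1}^r n_k\cdot[M_k]
\end{equation}
in the standard basis which is provided by \cite[Theorems~14.1 and 14.3]{BP}.
Here $M$ has a vertex $\Delta(D,\phi,E)$, with $D$ and $E$ defect groups of $B$
and $C$, and each $M_k$ has a proper subgroup of $\Delta(D,\phi,E)$ as a
vertex.

\smallskip
To define the local invariant of $B$, take a maximal $B$-Brauer pair $(D,e)$.
The block algebra $FC_G(D)\bar e$ has a single simple module $V$, and its image
in $F[C_G(D)/Z(D)]$ is a block of defect zero, hence isomorphic to $\End_F(V)$;
see \cite[Corollary~6.3.10 and Proposition~6.6.5]{Linckelmann2018}. The
quotient
\begin{equation}\label{eqn local}
   \frac{[C_G(D):Z(D)]}{\dim_F(V)}
\end{equation}
is therefore an integer prime to $p$. It is the same for all choices of
$(D,e)$, these being conjugate. Its residue class is denoted by
$\beta(B)\in\FF_p^\times$, and $\beta(C)$ is defined likewise. Our aim is a
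short proof of the main result of \cite{Boltje}.

\begin{theorem}\label{thm main}
{\rm (Boltje \cite[Theorem~1.1]{Boltje})}\quad
Every $p$-permutation equivalence $\gamma\in T^\Delta(B,C)$ satisfies
\begin{equation*}
   \beta(\gamma)=\varepsilon(\gamma)\cdot\frac{\beta(B)}{\beta(C)}\,.
\end{equation*}
Hence $B$ and $C$ alone determine $\beta(\gamma)$ up to a sign.
\end{theorem}

For a source idempotent $i$ of $B$, we will compute the residue class of
$\rk(i\gamma)/|H|$ twice. Decomposing $i\gamma$ into indecomposable bimodules
gives $\varepsilon(\gamma)/\beta(C)$, and using irreducible characters gives
$\beta(\gamma)/\beta(B)$.

\begin{remark}\label{rem earlier}
(a) The proof in \cite{Boltje} follows one lattice of height zero through the
equivalence. It replaces this lattice and $M$ by modules induced from their
Green correspondents, and analyzes their tensor product by means of a Mackey
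formula for extended tensor products, which is first derived from the calculus
of bisets. It also relies on the description of maximal $\gamma$-Brauer pairs,
the isomorphism of inertial quotients, and the local Morita equivalence in
\cite[Theorem~10.11, Propositions~11.1 and 14.4]{BP}. Recently, Huang
\cite{Huang} adapted the same method to prove an analogous formula for Morita
equivalences with endopermutation source. We know of no other earlier approach.

\smallskip
(b) The argument below uses only textbook facts and the results recalled above
in order to state the theorem. Moreover, the expansion (\ref{eqn sign}) is
essential only for identifying the sign, see Remark~\ref{rem no max}. For the
consequences of the theorem concerning splendid Rickard equivalences and the
Alperin-McKay conjecture we refer to \cite{Boltje}.

\smallskip
(c) Source idempotents are due to Puig \cite{Puig1981}, and Linckelmann
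\cite{Linckelmann2009} used them in the study of $p$-permutation equivalences.
Lemma~\ref{lem source}(a) is well known, and Lemma~\ref{lem source}(b) is close
to results on ranks by Picaronny and Puig \cite{PP} and by Barker
\cite{Barker}. The description of bimodules by idempotents in
Lemma~\ref{lem bimodules}(b) is the standard device behind the theorem of Puig
and Scott on splendid Morita equivalences, see
\cite[Theorem~4.1]{Linckelmann2001}. Finally, the integers $\chi_\psi(t)$ in
Step~2 of our proof are, up to signs, the character multiplicities of
$Bi\otimes_{\calO D}\calO$, the lift of the source permutation module of Kessar
and Linckelmann \cite{KL}.
\end{remark}

In Section~\ref{sec blocks} we read off $\beta(B)$ from a source idempotent.
Section~\ref{sec bimodules} translates this into a statement on
$(\calO D,C)$-bimodules, and Section~\ref{sec proof} contains the two rank
computations.


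\section{Blocks and source idempotents}\label{sec blocks}

We begin by listing the standard facts that will be used. In this section $X$
is a finite group and $P$ is a $p$-subgroup of $X$.

\begin{nothing}\label{noth facts}
{\em Vertices and the Brauer construction.}\quad
See \cite{Broue1985} or \cite[Chapter~5]{Linckelmann2018}, and
\cite[Theorem~4.7.5]{NT} for the assertion on ranks.

\smallskip
(a) Let $U$ be an indecomposable $p$-permutation $\calO X$-module with vertex
$P$. Then $U$ is a direct summand of $\Ind_P^X(\calO)$, and $[X:P]_p$ divides
$\rk(U)$. By Mackey's formula, the vertices of the indecomposable summands of
any restriction of $U$ are $X$-conjugate to subgroups of $P$.

\smallskip
(b) The Brauer construction
$W(P):=W^P/\bigl(J(\calO)W^P+\sum_{Q<P}\tr_Q^P(W^Q)\bigr)$ is additive in the
$\calO X$-module $W$. It vanishes if $\Res^X_P(W)$ is induced from a proper
subgroup of $P$. For $U$ as in (a) one has $U(P)\neq0$, and for a finite
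$X$-set $\Omega$ one has $(\calO\Omega)(P)\cong F[\Omega^P]$. For the
conjugation action on $X$ this yields the Brauer homomorphism
\begin{equation*}
   \br_P\colon(\calO X)^P\to FC_X(P)\,,\qquad
   \sum_{x\in X}\alpha_x x\mapsto\sum_{x\in C_X(P)}\overline{\alpha_x}\,x\,,
\end{equation*}
a surjective ring homomorphism. For idempotents $u,v\in(\calO X)^P$ it induces
an isomorphism
\begin{equation}\label{eqn corner}
   (u\,\calO X\,v)(\Delta(P))\cong\br_P(u)\,FC_X(P)\,\br_P(v)\,.
\end{equation}
\end{nothing}

\begin{nothing}\label{noth source}
{\em Defect groups and source idempotents.}\quad
The defect groups of $B$ are the $p$-subgroups $D\le G$ that are maximal
subject to $\br_D(b)\neq0$. For such $D$, the degree of every
$\chi\in\Irr(\KK Gb)$ is divisible by $[G:D]_p$. A {\em source idempotent} of
$B$ is a primitive idempotent $i$ of $B^D$ with $\br_D(i)\neq0$; any primitive
decomposition of $b$ in $B^D$ contains one. By the lifting theorem for
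idempotents (see \cite[Section~4.7]{Linckelmann2018}), $\br_D(i)$ is primitive
in $FC_G(D)$. So it lies in one block $FC_G(D)\bar e$. Since
$\br_D(b)\bar e\neq0$, the pair $(D,e)$ is a maximal $B$-Brauer pair.
\end{nothing}

\begin{lemma}\label{lem source}
Let $D$ be a defect group of $B$ and let $i\in B^D$ be a source idempotent.

\smallskip
{\rm (a)} The $F$-dimension of $(iBi)(\Delta(D))$ is $|Z(D)|$.

\smallskip
{\rm (b)} The number $\rk(iB)/|G|$ lies in $\ZZ_{(p)}$ and has residue class
$\beta(B)^{-1}$.
\end{lemma}

\begin{proof}
Put $a:=\br_D(i)$, $A:=FC_G(D)$ and $Z:=Z(D)$. Let $e$ be as in
\ref{noth source} and let $V$ be the simple $A\bar e$-module. As $Z$ is a
central $p$-subgroup of $C_G(D)$, the $FZ$-modules $aA$ and $aAa$ are direct
summands of $A$, hence free. Their ranks can be found by applying
$F\otimes_{FZ}-$, which turns $A\bar e$ into $\End_F(V)$ and $a$ into a
primitive idempotent, that is, a projection of rank one. Therefore
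\begin{equation*}
   \dim_F(aA)=|Z|\cdot\dim_F(V)\qquad\text{and}\qquad\dim_F(aAa)=|Z|\,.
\end{equation*}
In view of (\ref{eqn corner}), the second equation is Part~(a).

For any idempotent $u$ of a group algebra $\calO X$, the coefficient of $1$ in
$u$ equals $\rk(u\calO X)/|X|$, as one sees by taking the trace of left
multiplication by $u$. In particular, this quotient lies in $\ZZ_{(p)}$. Now
lift $a$ to an idempotent $\hat a$ of $\calO C_G(D)$. The coefficients of $1$
in $i$ and in $\hat a$ are
\begin{equation*}
   \frac{\rk(iB)}{|G|}\qquad\text{and}\qquad
   \frac{\dim_F(aA)}{|C_G(D)|}=\frac{\dim_F(V)}{[C_G(D):Z]}\,,
\end{equation*}
respectively. Both reduce to the coefficient of $1$ in $a$, and the second is
the inverse of (\ref{eqn local}). This gives Part~(b).
\end{proof}


\section{Bimodules and source idempotents}\label{sec bimodules}

In this section $D$ is a defect group of $B$, and we suppose that the defect
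groups of $C$ have order $|D|$.

\begin{nothing}\label{noth forms}
{\em A linear and a bilinear form.}\quad
Let $N$ be an indecomposable $p$-permutation $(\calO D,C)$-bimodule with a
twisted diagonal vertex $\Delta(P,\theta,Q)$. We call $N$ {\em large} if $P=D$
and {\em small} if $P<D$. By \ref{noth facts}(a),
\begin{equation}\label{eqn divides}
   [D:P]\cdot|H|_p\quad\text{divides}\quad\rk(N)\,.
\end{equation}
For such bimodules $N$ and $N'$ we may thus define
\begin{equation*}
   \rho(N):=\overline{\rk(N)/|H|}\in\FF_p\qquad\text{and}\qquad
   \langle N,N'\rangle:=
   \dim_F\bigl((N\otimes_{\calO H}{N'}^\circ)(\Delta(D))\bigr)\ge0\,.
\end{equation*}
We extend $\rho$ linearly and $\langle-,-\rangle$ bilinearly to
$T^\Delta(\calO D,C)$.
\end{nothing}

\begin{lemma}\label{lem bimodules}
Let $N$ and $N'$ be as in \ref{noth forms}.

\smallskip
{\rm (a)} If $N$ is small then $\rho(N)=0$ and
$\langle N,N'\rangle=\langle N',N\rangle=0$.

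\smallskip
{\rm (b)} If $N$ is large then $\rho(N)=\beta(C)^{-1}$ and
$\langle N,N\rangle=|Z(D)|$.
\end{lemma}

\begin{proof}
(a) The first claim is clear from (\ref{eqn divides}). Since $N$ is a summand
of $\calO D\otimes_{\calO P}L$ for some $(\calO P,\calO H)$-bimodule $L$, the
module $N\otimes_{\calO H}{N'}^\circ$ is a summand of a module induced from
$P\times D$ to $D\times D$. By Mackey's formula, the restriction of this
induced module to $\Delta(D)$ is induced from $\Delta(P)$. Hence
$\langle N,N'\rangle=0$ by \ref{noth facts}(b). The same reasoning, with
$D\times P$ in place of $P\times D$, applies to $N'\otimes_{\calO H}N^\circ$.

\smallskip
(b) Use $\theta$ to regard $N$ as an $(\calO Q,\calO H)$-bimodule with vertex
$\Delta(Q)$. It is a summand of
$\Ind_{\Delta(Q)}^{Q\times H}(\calO)\cong\calO H$, whose endomorphisms are the
left multiplications by elements of $(\calO H)^Q$. Thus $N\cong j\calO H$ for a
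primitive idempotent $j$ of $(\calO H)^Q$, and $j\in C$ because $Nc=N$. From
$N(\Delta(Q))\neq0$ and (\ref{eqn corner}) we get $\br_Q(j)\neq0$, and so
$\br_Q(c)\neq0$. As $|Q|=|D|$, it follows that $Q$ is a defect group and $j$ is
a source idempotent of $C$. The symmetry of $\calO H$ gives $N^\circ\cong Cj$,
so that
\begin{equation*}
   N\cong jC\qquad\text{and}\qquad N\otimes_{\calO H}N^\circ\cong jCj\,.
\end{equation*}
Since $Z(Q)\cong Z(D)$, both claims now follow from Lemma~\ref{lem source},
applied to $C$ and $j$.
\end{proof}


\section{Proof of Theorem~\ref{thm main}}\label{sec proof}

Let $\gamma\in T^\Delta(B,C)$ be a $p$-permutation equivalence, and take $D$
and $E$ as in (\ref{eqn sign}). Then $|D|=|E|$, so Section~\ref{sec bimodules}
applies. Choose a source idempotent $i\in B^D$. For a $(B,C)$-bimodule $U$, the
$(\calO D,C)$-bimodule $iU$ is a direct summand of
$\Res^{G\times H}_{D\times H}(U)$. By \ref{noth facts}(a), $U\mapsto iU$
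therefore induces a homomorphism $T^\Delta(B,C)\to T^\Delta(\calO D,C)$. Let
$i\gamma$ be the image of $\gamma$. Each of the following two steps computes
$\rho(i\gamma)$.

\bigskip
{\sc Step 1.}\quad The bimodules $M_k$ in (\ref{eqn sign}) have vertices of
order less than $|D|$, so all indecomposable summands of $iM_k$ are small.
Hence
\begin{equation*}
   i\gamma=\varepsilon(\gamma)\cdot\bigl([N_1]+\cdots+[N_m]\bigr)+\sigma\,,
\end{equation*}
where $N_1,\ldots,N_m$ are the large summands of $iM$, listed with
multiplicities, and $\sigma$ is a $\ZZ$-linear combination of small bimodules.

We claim that $m=1$. For $(B,C)$-bimodules $U$ and $U'$ one has
$i(U\otimes_{\calO H}{U'}^\circ)i\cong iU\otimes_{\calO H}(iU')^\circ$. The
additive map $[W]\mapsto\dim_F\bigl((iWi)(\Delta(D))\bigr)$ thus sends
$\gamma\cdot_H\gamma^\circ$ to $\langle i\gamma,i\gamma\rangle$. By
Lemma~\ref{lem source}(a) it sends $[B]$ to $|Z(D)|$. Using
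$\gamma\cdot_H\gamma^\circ=[B]$ and Lemma~\ref{lem bimodules}, we obtain
\begin{equation*}
   |Z(D)|=\langle i\gamma,i\gamma\rangle
   =\sum_{k,l=1}^m\langle N_k,N_l\rangle
   \ge\sum_{k=1}^m\langle N_k,N_k\rangle=m\cdot|Z(D)|\,.
\end{equation*}
So $m\le1$, and $m\neq0$ because the double sum is not zero. With $m=1$,
Lemma~\ref{lem bimodules} yields
\begin{equation}\label{eqn first}
   \rho(i\gamma)=\varepsilon(\gamma)\cdot\beta(C)^{-1}\,.
\end{equation}

\smallskip
{\sc Step 2.}\quad Since $i$ commutes with $D$, the element
$t:=|D|^{-1}\sum_{x\in D}xi$ of $\KK G$ is an idempotent. Let $U$ be either $B$
or a bimodule occurring in $\gamma$. Twisted diagonal subgroups meet
$D\times\{1\}$ trivially, so $iU$ is projective, and hence free, as a left
$\calO D$-module. Its rank is thus $|D|$ times the rank of its $D$-fixed
points:
\begin{equation}\label{eqn free}
   \rk(iU)=|D|\cdot\dim_\KK\bigl(t(\KK\otimes_\calO U)\bigr)\,.
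\end{equation}
The dimension on the right is the value at $t$ of the character of the left
$\KK G$-module $\KK\otimes_\calO U$.

Let $I$ be the perfect isometry induced by $\gamma$, and write
$\chi_\psi:=I(\psi)$ for $\psi\in\Irr(\KK Hc)$. As a virtual left module,
$\gamma$ affords the image under $I$ of the character of $C$, which is
$\sum_\psi\psi(1)\chi_\psi$. The left module $B$ affords
$\sum_\psi\chi_\psi(1)\chi_\psi$, since the signs cancel. With $q_\psi$ as in
(\ref{eqn q}), Equation~(\ref{eqn free}) therefore gives
\begin{equation*}
   \frac{\rk(iB)}{|G|}=\sum_\psi w_\psi\quad\text{and}\quad
   \frac{\rk(i\gamma)}{|H|}=\sum_\psi q_\psi w_\psi\,,\quad\text{where}\quad
   w_\psi:=\chi_\psi(t)\cdot\frac{\chi_\psi(1)}{[G:D]}\,.
\end{equation*}
Each $w_\psi$ lies in $\ZZ_{(p)}$, because a character takes an integer value
at an idempotent and $[G:D]_p$ divides $\chi_\psi(1)$. We may thus reduce both
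sums term by term. Since $\overline{q_\psi}=\beta(\gamma)$ for all $\psi$,
Lemma~\ref{lem source}(b) shows that
\begin{equation}\label{eqn second}
   \rho(i\gamma)=\beta(\gamma)\cdot\beta(B)^{-1}\,.
\end{equation}
Comparing (\ref{eqn first}) with (\ref{eqn second}) proves
Theorem~\ref{thm main}.\qed

\begin{remark}\label{rem no max}
A few more lines give $\beta(\gamma)=\pm\beta(B)/\beta(C)$ without any appeal
to (\ref{eqn sign}). First, the order of a defect group is the largest $p$-part
of a codegree in the block, so $|D|=|E|$ already follows from
$q_\psi\in\ZZ_{(p)}^\times$.

Next, large bimodules $N$ and $N'$ with $\langle N,N'\rangle\neq0$ are
isomorphic. To see this, write $N\cong jC$ and $N'\cong j'C$ as in the proof of
Lemma~\ref{lem bimodules}(b), with $D$ acting through embeddings
$\lambda,\lambda'\colon D\to H$. Then
$N\otimes_{\calO H}{N'}^\circ\cong jCj'$ is a summand of the permutation module
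$\calO H$ on which $(x,y)\in D\times D$ acts by
$h\mapsto\lambda(x)h\lambda'(y)^{-1}$. By \ref{noth facts}(b), $\Delta(D)$
fixes some $h\in H$. After conjugating $\lambda'$ and $j'$ by $h$, we may
assume that $\lambda=\lambda'$; let $Q$ be its image. By (\ref{eqn corner}),
the primitive idempotents $\br_Q(j)$ and $\br_Q(j')$ lie in the same block of
$FC_H(Q)$. That block has only one simple module, so they are conjugate. By the
lifting theorem, $j$ and $j'$ are conjugate in $(\calO H)^Q$, whence
$N\cong N'$.

If $a_N\in\ZZ$ denotes the coefficient of a large bimodule $N$ in $i\gamma$,
the equation $\langle i\gamma,i\gamma\rangle=|Z(D)|$ now reads
$\sum_N a_N^2=1$. Hence $\rho(i\gamma)=\pm\beta(C)^{-1}$, and Step~2 applies
unchanged.
\end{remark}


\end{document}
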